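\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\C{\mathbb C}
\def\cR{\mathcal R}\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cE{\mathcal E}
\def\cJ{\mathcal J}\def\cS{\mathcal S}\def\cB{\mathcal B}
\def\sd{\mathsf d}\def\sT{\mathsf T}\def\eps{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Imag}{Im}

\title{Existence and phonon stability of relaxed incommensurate bilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

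\begin{document}
\maketitle

\begin{abstract}
Incommensurate bilayers are usually relaxed by minimizing an energy density over displacements that depend only on the local stacking. Hott, Watson and Luskin asked when such a minimizer is also stable under $\ell^2$-perturbations. They gave sufficient criteria and argued for stability in the limit of zero twist angle. We show that a minimizer of the atomistic energy density is phonon-stable at every incommensurate angle and every coupling strength. We then construct analytic local minimizers for Diophantine lattices and in-plane displacements, by a KAM method. In the small-angle scaling, and at any value of the rescaled coupling, a solution of the continuum relaxation model lies within $O(\theta)$ of such a minimizer if it is strictly Bloch stable and the angle $\theta$ avoids a set of density zero. If it is Bloch unstable, no nearby stacking-dependent displacement is phonon-stable. Examples show that some arithmetic condition is needed, and that minimality in the continuum model does not imply phonon stability.
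\end{abstract}

\tableofcontents

\section{Introduction}

The phonons of a solid are read off from the second variation of its mechanical energy at an equilibrium $y$,
\[
E(y+\varphi)-E(y)=\tfrac12\langle\varphi,H\varphi\rangle+\dots
\]
If $H\ge0$ on $\ell^2$, we call $y$ \emph{phonon-stable}, and the phonon Hamiltonian is $\sqrt H$. For a crystal, Bloch theory decides the sign of $H$. For two incommensurate layers there is no periodic cell. The usual remedy goes back to Aubry and Le Daeron \cite{ALD} and was developed for 2D heterostructures in \cite{CLM,HWL1}. One lets the displacement of an atom be a function of its stacking relative to the other layer, and minimizes the energy density $e$ over such \emph{hull functions}. This raises two questions.
\begin{enumerate}
\item Is a minimizer of $e$ phonon-stable?
\item Does $e$ have minimizers, and are they described by the continuum model used in practice?
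\end{enumerate}

The first question was posed by Hott, Watson and Luskin \cite{HWL}. They showed that critical points of $e$ are atomistic equilibria and gave sufficient criteria for stability and for instability. Through a formal reduction to an Allen--Cahn functional, they argued that stability holds as the twist angle $\theta$ tends to $0$.

The second question is understood after a Cauchy--Born approximation \cite{CLM} and for one-dimensional chains \cite{CLT}. Lan, Hott, Calder and Watson \cite{LHCW} recently proved a continuum limit for commensurate chains, leaving two dimensions open. An existence theorem for the two-dimensional atomistic model is stated in \cite{HWL}, but its coercivity hypothesis cannot be met, see Remark \ref{rem-coercive}. The obstruction is a small divisor problem.

\paragraph{Phonon stability} In Section \ref{sec-phonon} we prove that
\[
\spec H=\spec D^2e(u)=\spec_{\rm ess}D^2e(u)
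\]
for every bounded hull function $u$, at almost every relative shift of the layers, and at every shift if $u$ is continuous. So the answer to the first question is yes, for all incommensurate angles and all couplings. The argument is of a kind familiar from ergodic Schr\"odinger operators \cite{AS}; see \cite{CCL,LSZ} for bilayers.

\paragraph{Existence of minimizers} In Section \ref{sec-relax} we construct analytic, phonon-stable, $L^\infty$-local minimizers of $e$ when the lattices are Diophantine and the interlayer coupling $\lambda$ is weak. For twisted layers the range is $|\lambda|\le c\theta^2$, the scaling considered in \cite{HWL}. The result fails for a residual set of angles.

The closest KAM results treat either a scalar unknown in several dimensions \cite{Koz,Mos,HY} or one independent variable \cite{SZ,dlL}. From them we take the idea of factoring the Hessian by means of the zero modes that come from the symmetries. He and You \cite{HY} carry this out for a scalar Frenkel--Kontorova model on $\Z^d$. Their factorization divides by the zero mode. Here there are four vector-valued zero modes, which need not form a frame, and first-order terms remain. We therefore change basis only at the resonant Fourier modes. The first-order terms are controlled by an analogue of the Lagrangian property of invariant tori.

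\paragraph{Small twist angles} In Section \ref{sec-asymp} we let $\theta\to0$ with $\eta=\lambda/\theta^2$ fixed but arbitrary. This is the scaling relevant to graphene near the magic angle \cite{KLW}. For a solution $X$ of the continuum model we prove
\begin{align*}
X\text{ strictly Bloch stable}&\ \Longrightarrow\ e\text{ has a phonon-stable local minimizer within }O(\theta)\text{ of }X,\\
X\text{ Bloch unstable}&\ \Longrightarrow\ \text{no hull function near $X$ is phonon-stable}.
\end{align*}
The first implication excludes a set of angles whose measure in $(0,t)$ is $O(t^\tau)$, where $\tau>2$ may be chosen freely. By the second, negative phonon bands of the continuum model are not an artifact of that model. We also show that a nondegenerate global minimizer of the continuum energy can be Bloch unstable.

\paragraph{Limitations} The existence results concern in-plane displacements and analytic potentials, and the minimizers are local. We do not treat existence when $\lambda/\theta^2\to\infty$, or marginally stable $X$. Strict Bloch stability is a condition on a periodic elliptic operator. We verify it for all $\eta$ in one model, but not for the parameters of graphene.

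\section{Preliminaries and notation}

\subsection{Lattices}

For $j=1,2$, let $\cR_j\subset\R^2$ be a lattice with unit cell $\Gamma_j$ and reciprocal lattice $\cR_j^*$, and let $\cA_j$ be a finite set of sublattices. We write $O_\theta$ for the rotation by $\theta$.

\begin{assumption}[Incommensurability]\label{ass-inc}
$\cR_1\cap\cR_2=\{0\}$ and $\cR_1^*\cap\cR_2^*=\{0\}$.
\end{assumption}

Equivalently, $\cR_1^*+\cR_2^*$ and $\cR_1+\cR_2$ are dense. If $\cR_2=O_\theta\cR_1$, each of the two conditions implies the other. Fix $\kappa>0$ and $\tau>2$. For $g=(G_1,G_2)\in\cR_1^*\times\cR_2^*$ put $\xi_g:=G_2-G_1$. The lattices are \emph{Diophantine at scale} $\eps\in(0,1]$ if
\begin{equation}\label{dio}
|\xi_g|\ge\kappa\eps(1+|G_1|)^{-\tau}\qquad\text{for all }g\ne0 .
\end{equation}

\begin{lemma}\label{lem-measure}
Let $\cR_2=O_\theta\cR_1$ and $\kappa\le g_0/2$, where $g_0$ is the minimal length in $\cR_1^*\setminus\{0\}$. Almost every $\theta$ is Diophantine at some scale. The set of $\theta\in(0,t)$ that are not Diophantine at scale $\eps=\theta$ has measure $O(t^\tau)$ as $t\to0$.
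\end{lemma}

\begin{proof}
Write $G_2=O_\theta G$. If \eqref{dio} fails, then $|\xi_g|<g_0/2$, so $G,G_1\neq0$ and $|G_1|\asymp|G|$. Each pair $(G_1,G)$ excludes angles of measure $O(\eps|G|^{-\tau-1})$, and for each $G$ only $O(|G|)$ vectors $G_1$ matter. The total is $O(\eps)$.

Now let $\eps=\theta<t$. Pairs with $G_1=G$ satisfy \eqref{dio}, since $|\xi_g|\ge2\theta|G|/\pi$. For any other violating pair, $g_0\le|G_1-G|\le g_0/2+t|G|$. Hence $|G|\ge g_0/2t$, and only $O(t|G|)$ vectors $G_1$ matter. The total is $O\big(t^2\sum_{|G|\ge g_0/2t}|G|^{-\tau}\big)=O(t^\tau)$.
\end{proof}

\subsection{Mechanical energy}

The cells of layer 1 sit at $\gamma+\cR_1$, with $\gamma\in\R^2$, and those of layer 2 at $\cR_2$. Layer $j$ has a finite set of bonds $b=(R,\alpha,\alpha')\in\cR_j\times\cA_j^2$. The stencil of a displacement $y_j:\cR_j\to(\R^2)^{\cA_j}$ is $(\sd y_j)_b=y_{j,\alpha'}(\cdot+R)-y_{j,\alpha}$. The formal energy is
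\[
E_\gamma(y)=\sum_j\sum_{R\in\cR_j}V_j(\sd y_j(R))+\lambda\sum_{R_1,R_2}v\big(\gamma+R_1-R_2+y_1(R_1)-y_2(R_2)\big).
\]
Here $V_j$ is a many-body cell potential, and $v(z+y_1-y_2)$ abbreviates $\sum_{\alpha,\beta}v_{\alpha\beta}(z+y_{1,\alpha}-y_{2,\beta})$. We use the same convention for derivatives of $v$. Sublattice shifts and the interlayer distance are absorbed in the pair potentials $v_{\alpha\beta}$.

Let $\T_j:=\R^2/\cR_{3-j}$, $s_1:=1$ and $s_2:=-1$. A \emph{hull function} is a pair $u=(u_1,u_2)$ with $u_j:\T_j\to(\R^2)^{\cA_j}$. It defines the displacements
\[
u^\gamma_j(R):=u_j(\gamma+s_jR),\qquad R\in\cR_j .
\]
Up to a linear change of variables, these are the stacking-periodic displacements of \cite{HWL1,HWL}. With $(\sd u_j)_b(z)=u_{j,\alpha'}(z+s_jR)-u_{j,\alpha}(z)$, the energy density, multiplied by $|\Gamma_1||\Gamma_2|$, is
\begin{equation}\label{def-e}
e(u)=\sum_j\int_{\T_j}V_j(\sd u_j)\,dz+\lambda\int_{\R^2}v\big(z+u_1(z)-u_2(z)\big)\,dz .
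\end{equation}
The \emph{offset energy} $\Delta E_\gamma(\varphi):=E_\gamma(u^\gamma+\varphi)-E_\gamma(u^\gamma)$ is defined term by term for $\varphi\in\ell^1$. We denote its Hessian at $0$ by $H_\gamma$, acting on $\ell^2$, and the Hessian $D^2e(u)$ by $\cH$, acting on $L^2$.

For $w=(w_1,w_2)\in\R^2\times\R^2$ put $a_w:=w_1-w_2$. The substitution $z\to z+a_w$ shows that $e$ is invariant under
\[
\Theta_wu:=\big(u_j(\cdot+a_w)+w_j\big)_{j=1,2}.
\]
The generator of this symmetry is $\psi w:=w+a_w\cdot\nabla u$. It has mean $w$, and we write $\psi_jw$ for its component in layer $j$.

\subsection{Assumptions and function spaces}

Throughout, Assumption \ref{ass-inc} holds, $V_j$ and $v_{\alpha\beta}$ are $C^2$, and $v_{\alpha\beta}$ and its derivatives up to order two are $O(|z|^{-5})$. From Section \ref{sec-relax} on we also assume the following.

\begin{assumption}[Analyticity]
For some $\rho>0$, $V_j$ is holomorphic and bounded on the complex ball of radius $\rho$, and $v_{\alpha\beta}$ is holomorphic on $|\Imag z|<\rho$ with $|v_{\alpha\beta}(z)|\le C(1+|z|)^{-5}$.
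\end{assumption}

This covers the Lennard-Jones and Morse potentials at a fixed interlayer distance. For $c\in(\C^2)^{\cA_j}$, let $\langle c\rangle$ be the mean over $\cA_j$ and let $(\hat\sd(\xi)c)_b:=e^{i\xi\cdot R}c_{\alpha'}-c_\alpha$.

\begin{assumption}[Stable monolayers]\label{ass-stab}
There is $\nu>0$ such that, for all $c$ and $\xi$, we have $DV_j(0)\hat\sd(0)c=0$ and
\[
D^2V_j(0)\big[\overline{\hat\sd(\xi)c},\hat\sd(\xi)c\big]\ge\nu\big(\dist(\xi,\cR_j^*)^2|\langle c\rangle|^2+|c-\langle c\rangle|^2\big).
\]
\end{assumption}

\paragraph{Scaling} Given $\eps\in(0,1]$, put $\eta:=\lambda/\eps^2$, $\sd_\eps:=\eps^{-1}\sd$ and
\[
W_j(x):=\eps^{-2}\big(V_j(\eps x)-V_j(0)-\eps DV_j(0)x\big).
\]
The linear term integrates to zero by Assumption \ref{ass-stab}. So, up to a constant, $\eps^{-2}e$ equals
\[
\cE(u):=\sum_j\int_{\T_j}W_j(\sd_\eps u_j)+\eta\int_{\R^2}v(z+u_1-u_2).
\]
Unless we say otherwise, constants are independent of $\eps$. They may depend on $\kappa$, $\tau$, the bounds on the potentials and lattices, an upper bound for $|\eta|$, and the number $A_0$ below.

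\paragraph{Norms} Choose a basis of $(\R^2)^{\cA_j}$ consisting of two \emph{acoustic} vectors, equal to $(1,0)$ or to $(0,1)$ on every sublattice, and of \emph{optical} vectors, with $\langle c\rangle=0$. An index $n$ consists of a layer $j$, a frequency $G_n\in\cR_{3-j}^*$ and a basis vector $c_n$. Put
\[
\phi_n:=\Lambda_n^{-1}c_ne^{iG_n\cdot z},\qquad
\Lambda_n:=\begin{cases}\max\{1,\eps^{-1}\dist(G_n,\cR_j^*)\}&\text{acoustic},\\ \eps^{-1}&\text{optical}.\end{cases}
\]
Let $\ell^2_s$ be the sequence space with norm $|x|_s^2=\sum|x_n|^2e^{2s|G_n|}$. We identify a function $f=\sum f_n\phi_n$ with $(f_n)$, and a linear functional $F$ with $(F[\bar\phi_n])$. Here $\bar f(z):=\overline{f(\bar z)}$.

For $f$ holomorphic on $|\Imag z|\le\sigma\le1$, let
\[
N_y(f):=\sup_{\Imag z=y}(|f|+|\sd_\eps f|),\qquad [f]_\sigma:=\sup_{|y|\le\sigma}N_y(f).
\]
We say that $f$ is \emph{localized at $G$ with constant $A$} if $N_y(f)\le Ae^{-G\cdot y}$ for $|y|\le\sigma$. Each $\phi_n$ is localized at $G_n$ with constant $C$. Assumption \ref{ass-stab} bounds $|\hat\sd(\xi)c|$ from below, so a shift of contour shows that a localized $f$ has $|f_n|\le CAe^{-\sigma|G_n-G|}$. In particular,
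\begin{equation}\label{norms}
[f]_{\sigma-\delta}\le C\delta^{-1}|f|_\sigma,\qquad |f|_{\sigma-\delta}\le C\delta^{-1}[f]_\sigma .
\end{equation}
A matrix $K$ is \emph{$(\sigma,A)$-local} if $|K_{nm}|\le Ae^{-\sigma|G_n-G_m|}$. By the Schur test, its norm on $\ell^2_s$ is then at most $CA\delta^{-2}$ for $|s|\le\sigma-\delta$.

Fix $A_0\geq0$. A real-analytic $u$ is \emph{$\sigma$-admissible} if $[u]_\sigma\le A_0+1$ and
\begin{equation}\label{adm}
|\sd u_j|\le\rho/2,\qquad|\Imag(z+u_{1,\alpha}-u_{2,\beta})|\le\rho/2\qquad\text{for }|\Imag z|\le\sigma .
\end{equation}
Such functions form a convex set. Shifting the contour to $\Imag z=y$ gives
\begin{equation}\label{multi}
|D^k\cE(u)[f_1,\dots,f_k]|\le C\prod_iN_y(f_i),\qquad1\le k\le3,\quad|y|\le\sigma .
\end{equation}

\section{Phonon stability}\label{sec-phonon}

The Hessian of \eqref{def-e} at a bounded hull function has the form
\begin{equation}\label{cov}
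(\cH f)_j(z)=\sum_{R\in\cR_j}h_j(z,R)f_j(z+R)+\sum_{R\in\cR_{3-j}}k_j(z+R)f_{3-j}(z+R).
\end{equation}
The matrix-valued kernels $h_j(\cdot,R)$ on $\T_j$ and $k_j$ on $\R^2$ satisfy $h_j(z,R)^T=h_j(z+R,-R)$, $k_2=k_1^T$ and
\[
\sum_R\sup|h_j(\cdot,R)|+\sum_{n\in\Z^2}\sup_{n+[0,1]^2}|k_1|<\infty .
\]
At the points $z\in\gamma+s_j\cR_j$, the right side of \eqref{cov} involves only values of $f^\gamma$. It thus defines an operator on $\ell^2$, and this operator is $H_\gamma$:
\begin{equation}\label{restr}
(\cH f)^\gamma=H_\gamma f^\gamma .
\end{equation}
The next theorem uses only this structure. It therefore also applies to out-of-plane displacements and to many-body interlayer potentials with summable second derivatives.

\begin{theorem}[Equality of spectra]\label{thm-spec}
Let $\cH$ be of the form \eqref{cov}. Then $\spec H_\gamma=\spec\cH=\spec_{\rm ess}\cH$ for almost every $\gamma$, and for every $\gamma$ if the kernels are continuous.
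\end{theorem}

\begin{proof}
By the Schur test, continuous cutoffs of the kernels approximate $\cH$ and all $H_\gamma$ uniformly in norm. So we may assume finite range. Let $E\in\R$.
\begin{enumerate}
\item \emph{From the lattice to the hull.} Let $\varphi$ be finitely supported and let $B$ be a small ball centered at $\gamma$. Since $\cR_1\cap\cR_2=\{0\}$, any fixed finite family of the sets $B+s_jR$, $R\in\cR_j$, is disjoint in $\T_j$ once $B$ is small. Define
\begin{equation}\label{implant}
f_j(\gamma'+s_jR):=\varphi_j(R)\qquad\text{for }\gamma'\in B,\ R\in\operatorname{supp}\varphi_j,
\end{equation}
and $f:=0$ elsewhere. By \eqref{restr},
\[
\|f\|^2=|B|\,\|\varphi\|^2,\qquad\|(\cH-E)f\|^2=\int_B\|(H_{\gamma'}-E)\varphi\|^2d\gamma' .
\]
Suppose that $\gamma$ is a Lebesgue point of all the countably many matrix entries of $H_{\gamma'}$. Shrinking $B$ gives $\dist(E,\spec\cH)\le\dist(E,\spec H_\gamma)$. Moreover, $f/\|f\|$ tends weakly to $0$. So Weyl's criterion gives $\spec H_\gamma\subset\spec_{\rm ess}\cH$.

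\item \emph{From the hull to the lattice.} Let $f$ be a trigonometric polynomial and let $\varphi^L$ be the restriction of $f^\gamma$ to $|R|\le L$. Except at $O(L)$ sites, where it is bounded, $(H_\gamma-E)\varphi^L$ equals the restriction of $((\cH-E)f)^\gamma$. Since $\cR_j$ is dense in $\T_j$, for bounded $q$ we have
\[
\frac1{\pi L^2}\sum_{R\in\cR_j,\,|R|\le L}q(\gamma+s_jR)\longrightarrow\frac1{|\Gamma_1||\Gamma_2|}\int_{\T_j}q .
\]
This holds for almost every $\gamma$ by the ergodic theorem, and uniformly in $\gamma$ if $q$ is continuous. Hence $\|(H_\gamma-E)\varphi^L\|/\|\varphi^L\|\to\|(\cH-E)f\|/\|f\|$. Countable dense sets of $f$ and $E$ give $\dist(E,\spec H_\gamma)\le\dist(E,\spec\cH)$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}[Minimizers are stable]\label{thm-min}
Let $u$ be a bounded hull function and let $\lambda$ be arbitrary. The following hold for almost every $\gamma$, and for every $\gamma$ if $u$ is continuous.
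\begin{enumerate}
\item[(i)] If $D^2e(u)\ge0$ on a closed subspace of $L^2$ of finite codimension, then $H_\gamma\ge0$. In particular, every local minimizer of $e$, with or without constraints on the mean, is phonon-stable.
\item[(ii)] If $e(u+f)\ge e(u)$ whenever $\|f\|_\infty\le\varrho$, then $\Delta E_\gamma(\varphi)\ge0$ for all $\varphi\in\ell^1$ with $\|\varphi\|_\infty\le\varrho$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis of (i) gives $\spec_{\rm ess}\cH\subset[0,\infty)$, so Theorem \ref{thm-spec} applies. For (ii), take $\varphi$ finitely supported and $f$ as in \eqref{implant}. Then
\[
e(u+f)-e(u)=\int_B\Delta E_{\gamma'}(\varphi)\,d\gamma'+o(|B|).
\]
Indeed, the identity is exact for small $B$ if $v$ has compact support, and cutting off $v$ at radius $L$ changes both sides by $o_{L\to\infty}(1)|B|$. Now shrink $B$, and use a countable set of $\varphi$ that is dense for the $\ell^1$ norm.
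\end{proof}

\begin{remark}\label{rem-coercive}
The atomistic existence theorem of \cite[Section 4.2]{HWL} assumes that the Hessian of the atomistic monolayer energy density dominates $\|\nabla f\|_{L^2}^2$. This is impossible, because that Hessian is bounded on $L^2$. The objection does not apply if the assumption is placed on the Cauchy--Born energy. Likewise, by Theorem \ref{thm-spec}, the gap between the two notions of stability reported in \cite{HWL} for the undeformed bilayer cannot occur for the atomistic energy density.
\end{remark}

\section{Stacking-based relaxation}\label{sec-relax}

\begin{definition}\label{def-stable}
A real-analytic critical point $u$ of $e$ is a \emph{stable equilibrium} if:
\begin{enumerate}
\item[(a)] $\cH\ge0$ with kernel $\{\psi w\}$, and $\min\spec H_\gamma=0$ for every $\gamma$;
\item[(b)] for some $\varrho>0$, we have $e(u+h)\ge e(u)$ whenever $\|h\|_\infty\le\varrho$, with equality only if $u+h=\Theta_wu$ for some $w$;
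\item[(c)] $\Delta E_\gamma(\varphi)\ge0$ for every $\gamma$ and all $\varphi\in\ell^1$ with $\|\varphi\|_\infty\le\varrho$.
\end{enumerate}
\end{definition}

\begin{theorem}[Weak coupling]\label{thm-weak}
There are $c,C,\sigma>0$, independent of $\eps$, with the following property. If the lattices are Diophantine at scale $\eps$ and $|\lambda|\le c\eps^2$, then $e$ has a stable equilibrium $u$ with $[u]_\sigma\le C|\lambda|/\eps^2$.
\end{theorem}

By Lemma \ref{lem-measure}, this applies to almost every twist angle, and with $\eps=\theta$ to most small ones. We derive it from a statement about approximate solutions, which we use again in Section \ref{sec-asymp}. Through Section \ref{sec-locmin} we assume \eqref{dio}.

\subsection{Bloch forms and symmetries}

Let $u$ be $\sigma$-admissible and let $F:=D\cE(u)$. For $\xi\in\R^2$ put
\[
(\sd^\xi_\eps f_j)_b:=\eps^{-1}\big(e^{i\xi\cdot R}f_{j,\alpha'}(\cdot+s_jR)-f_{j,\alpha}\big),\qquad \mathsf j^\xi f:=e^{i\xi\cdot z}f_1-f_2,
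\]
\[
Q_\xi(f,f'):=\sum_j\int_{\T_j}D^2W_j(\sd_\eps u_j)\big[\overline{\sd^\xi_\eps f_j},\sd^\xi_\eps f'_j\big]+\eta\int_{\R^2}D^2v(z+u_1-u_2)\big[\overline{\mathsf j^\xi f},\mathsf j^\xi f'\big].
\]
Then $Q_0$ is the form of $\eps^{-2}\cH$. Let $\sT_gf:=(e^{iG_2\cdot z}f_1,e^{iG_1\cdot z}f_2)$. We have $e^{iG_2\cdot R}=e^{i\xi_g\cdot R}$ on $\cR_1$ and $e^{-iG_1\cdot R}=e^{i\xi_g\cdot R}$ on $\cR_2$. Therefore
\begin{equation}\label{covar}
Q_\xi(\sT_gf,\sT_gf')=Q_{\xi+\xi_g}(f,f').
\end{equation}
If $|\xi_g|\le\eps$, then $\sT_g$ moves the point of localization by $G_1$, or equally by $G_2$, at the cost of a factor $C$. If $f,f'$ are localized at $G,G'$ with constants $A,A'$, a shift of contour gives
\begin{equation}\label{Qbound}
|\partial_p^kQ_{\eps p}(f,f')|\le CAA'e^{-\sigma|G-G'|},\qquad|p|\le1,\quad k\le2 .
\end{equation}
Here we used that $(1+|z|)^2|D^2v|$ is integrable.

\begin{lemma}\label{lem-ward}
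For $w,w'\in\R^4$ we have $F[\psi w]=0$ and
\begin{align}
Q_0(f,\psi w)&=-F[a_w\cdot\nabla\bar f],\label{ward1}\\
\tfrac d{dt}\big|_{t=0}Q_{t\xi}(\psi w,\psi w')&=i(\xi\cdot a_{w'})F[(\psi_1w,0)]-i(\xi\cdot a_w)F[(\psi_1w',0)].\label{ward2}
\end{align}
\end{lemma}

\begin{proof}
The first two identities follow by differentiating $\cE(\Theta_wu)=\cE(u)$ and $D\cE(\Theta_wu)[f(\cdot+a_w)]=F[f]$ at $w=0$.

For the third, put $(\mathsf Ef_j)_b:=\eps^{-1}(\xi\cdot R)f_{j,\alpha'}(\cdot+s_jR)$ and
\[
\Sigma(u)[f]:=\sum_j\int_{\T_j}DW_j(\sd_\eps u_j)\,\mathsf Ef_j+\eta\int_{\R^2}(\xi\cdot z)\,Dv(z+u_1-u_2)f_1 .
\]
Let $S(f,f')$ be the derivative of $\Sigma(u)[f']$ with respect to $u$ in the direction $f$. For real $f,f'$, the derivative of $Q_{t\xi}(f,f')$ at $t=0$ is $iS(f,f')-iS(f',f)$. A change of variables gives
\[
\Sigma(\Theta_wu)[f(\cdot+a_w)]=\Sigma(u)[f]-(\xi\cdot a_w)\,\eta\int Dv(z+u_1-u_2)f_1 .
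\]
Take $f=\psi w'$. The monolayer energy of layer 1 is invariant under $\Theta$ by itself, so $\eta\int Dv\,f_1=F[(\psi_1w',0)]$. Differentiating at $w=0$ yields
\[
S(\psi w,\psi w')=-\Sigma(u)[(a_w\cdot\nabla)(a_{w'}\cdot\nabla)u]-(\xi\cdot a_w)F[(\psi_1w',0)].
\]
The first term is symmetric in $w,w'$, and \eqref{ward2} follows.
\end{proof}

\subsection{Factorization of the Hessian}

For small $r>0$, let $\cS:=\{g:|\xi_g|\le r\eps\}$. By \eqref{dio}, distinct $g,g'\in\cS$ satisfy
\begin{equation}\label{sep}
1+|G_1-G_1'|\ge(\kappa/2r)^{1/\tau}.
\end{equation}
An acoustic index $n$ in layer $j$ is \emph{singular} if $\dist(G_n,\cR_j^*)\le r\eps$. All other indices are \emph{regular}. For singular $n$ we have $\phi_n=\sT_{g_n}w_n$, with a unique $g_n\in\cS$ and a standard basis vector $w_n$ of $\R^4$. Each $g\in\cS$ carries four singular indices. Define
\[
\tilde\phi_n:=\sT_{g_n}\psi w_n,\quad\omega_n:=|\xi_{g_n}|/\eps\quad(n\text{ singular}),\qquad
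\tilde\phi_n:=\phi_n,\quad\omega_n:=1\quad(n\text{ regular}).
\]
Let $\Omega:=\operatorname{diag}(\omega_n)$. Define $M$ by $\tilde\phi_m=\sum_nM_{nm}\phi_n$, and put $B_{nm}:=Q_0(\tilde\phi_n,\tilde\phi_m)$. Let $I'$ be the set of indices with $\omega_n\ne0$, which omits the four with $g_n=0$. On $I'$ we have $\omega_n^{-1}\le C(1+|G_n|)^\tau$.

\begin{lemma}\label{lem-factor}
There is a decomposition $B=\Omega K\Omega+Z$, with $K=K(u)$ Hermitian and indexed by $I'$, such that for $0<\delta<\sigma$:
\begin{enumerate}
\item[(i)] $K$ and $M$ are $(\sigma-\delta,C\delta^{-C})$-local;
\item[(ii)] $K(u)-K(u')$ and $M(u)-M(u')$ are $(\sigma-\delta,C\delta^{-C}[u-u']_\sigma)$-local if $u'$ is $\sigma$-admissible;
\item[(iii)] $Z$ is $(\sigma-\delta,C\delta^{-C}|F|_\sigma)$-local.
\end{enumerate}
The constants do not depend on $r$.
\end{lemma}

\begin{proof}
By Cauchy's estimate, $\tilde\phi_n$ is localized at $G_n$ with constant $C\delta^{-1}$ on the strip of width $\sigma-\delta/2$. This gives the bound on $M$. We define $Z_{nm}$ in three cases, and the remaining entries by Hermitian symmetry. If $\omega_n=\omega_m$ in the second case, we fix one of the two orders.
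\begin{enumerate}
\item \emph{Both indices are regular.} Put $Z_{nm}:=0$.

\item \emph{$m$ is singular with $g_m=g$, and $n$ is regular, or singular with $g_n\ne g$ and $\omega_n\ge\omega_m$.} By \eqref{covar}, $B_{nm}=Q_{\xi_g}(\sT_{-g}\tilde\phi_n,\psi w_m)$. Put $Z_{nm}:=Q_0(\sT_{-g}\tilde\phi_n,\psi w_m)$. Then \eqref{Qbound} with $k=1$ gives
\[
|B_{nm}-Z_{nm}|\le C\delta^{-2}\omega_me^{-(\sigma-\delta/2)|G_n-G_m|}.
\]
If $n$ is singular, then $2\eps\omega_n\ge|\xi_{g_n-g_m}|$. So \eqref{dio} gives $\omega_n^{-1}\le C(1+|G_n-G_m|)^\tau$, which is trivially true for regular $n$ as well.

\item \emph{Both are singular with $g_n=g_m=g$.} Here $B_{nm}=Q_{\xi_g}(\psi w_n,\psi w_m)$. Let $Z_{nm}$ be the first-order Taylor polynomial of this expression at $\xi=0$. Then $|B_{nm}-Z_{nm}|\le C\delta^{-2}\omega_m^2$ by \eqref{Qbound} with $k=2$.
\end{enumerate}
In all cases $B_{nm}=Z_{nm}$ if $\omega_n\omega_m=0$, and $K_{nm}:=(B_{nm}-Z_{nm})/(\omega_n\omega_m)$ satisfies (i).

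These expressions depend on $u$ only through $D^2W_j$, $D^2v$ and $\psi$. Their derivatives in a direction $h$ obey the same bounds with an extra factor $[h]_\sigma$. This gives (ii).

Finally, if $f$ is localized at $G$ with constant $A$ on a strip of width $s\le\sigma$, then
\[
|F[\bar f]|+|F[\partial_l\bar f]|\le CA|F|_\sigma\sum_k(1+|G_k|)e^{-s|G_k|-s|G_k-G|}\le CA\delta^{-3}|F|_\sigma e^{-(s-\delta/2)|G|}
\]
for $l=1,2$. Together with \eqref{ward1} and \eqref{ward2}, this gives (iii).
\end{proof}

\subsection{Newton iteration}

\begin{proposition}\label{prop-kam}
Given $A_0$ and $\sigma_0$, there is $r_0>0$ such that for all $r\le r_0$ and $\mu>0$ there are $c_*,C_*,\sigma_*>0$ with the following property. Let $u^0$ be real-analytic with $[u^0]_{\sigma_0}\le A_0$, and let it satisfy \eqref{adm} for $\sigma=\sigma_0$ with $\rho/4$ in place of $\rho/2$. Suppose that
\[
K(u^0)\ge\mu,\qquad\varepsilon_0:=|D\cE(u^0)|_{\sigma_0}\le c_* .
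\]
Then there is a $\sigma_*$-admissible critical point $u$ with $[u-u^0]_{\sigma_*}\le C_*\varepsilon_0$. Moreover, $K(u)\ge\mu/2$ and $M(u)$ is invertible on $\ell^2_0$.
\end{proposition}

\begin{proof}
\begin{enumerate}
\item \emph{Initial inverses.} The matrix $M(u^0)-1$ has nonzero entries only in singular columns. Its entries with $g_n=g_m$ vanish, because $\nabla u^0$ has mean zero. By \eqref{sep} and locality, its singular--singular block has norm at most $1/2$ on $\ell^2_s$ for $|s|\le\sigma_0/4$, if $r_0$ is small. As $M(u^0)$ is block triangular, it and its adjoint have bounded inverses on these spaces.

Next we use the Combes--Thomas argument \cite{CT}. Conjugation by $e^{s|G_n|}$ changes $K(u^0)$ by $O(|s|)$ in norm. So there is $\sigma_1\le\sigma_0/4$ such that $\|K(u^0)^{-1}\|\le2/\mu$ on $\ell^2_s$ for $|s|\le\sigma_1$.

\item \emph{One step.} Let $u$ be $\sigma$-admissible, and suppose that $K$ and $M^*$ have bounded inverses on $\ell^2_s$ for $|s|\le\sigma$. Put $\varepsilon:=|F|_\sigma$. By Lemma \ref{lem-ward}, $(M^*F)_n=F[\overline{\tilde\phi_n}]$ vanishes for $n\notin I'$. Define
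\[
x:=-\Omega^{-1}K^{-1}\Omega^{-1}M^*F\quad\text{on }I',\qquad h:=\sum_{n\in I'}x_n\tilde\phi_n .
\]
Then $M^*(F+D^2\cE(u)h)=M^*F+Bx=Zx$. Each application of $\Omega^{-1}$, of Lemma \ref{lem-factor} or of \eqref{norms} costs $\delta$ in width and a factor $C\delta^{-C}$. Thus
\[
[h]_{\sigma-5\delta}\le C\delta^{-C}\varepsilon,\qquad|F+D^2\cE(u)h|_{\sigma-5\delta}\le C\delta^{-C}\varepsilon^2 .
\]
Since $u$ is real, these bounds persist when $h$ is replaced by $(h+\bar h)/2$. If $u+h$ is admissible, then \eqref{multi} with $k=3$ bounds the Taylor remainder, and
\[
|D\cE(u+h)|_{\sigma-10\delta}\le C\delta^{-C}\varepsilon^2 .
\]
By Lemma \ref{lem-factor}(ii), $K$ and $M$ change by at most $C\delta^{-C}\varepsilon$ on $\ell^2_s$ for $|s|\le\sigma-10\delta$.

\item \emph{Convergence.} Apply the step with $\sigma=\sigma^{(k)}:=\sigma_1(1+2^{-k})/2$ and $10\delta=\sigma^{(k)}-\sigma^{(k+1)}$. The errors satisfy $\varepsilon_{k+1}\le C^{k+1}\varepsilon_k^2$. For small $c_*$ they decay doubly exponentially, and the total changes of $u$, $K$ and $M$ are $O(\varepsilon_0)$. By induction, all iterates are admissible and the inverse bounds of step 1 at most double. The limit has the stated properties with $\sigma_*=\sigma_1/2$.\qedhere
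\end{enumerate}
\end{proof}

\subsection{Local minimality}\label{sec-locmin}

The Hessian has no spectral gap, so minimality needs an argument. We compare $u+h$ with a modulation of the family $\Theta_wu$, in the spirit of the Weierstrass field theory. In this subsection constants may depend on $\eps$ and $u$.

\begin{proposition}\label{prop-locmin}
The critical point of Proposition \ref{prop-kam} is a stable equilibrium.
\end{proposition}

\begin{proof}
Since $F=0$, we have $Z=0$. Every $h\in L^2$ can be written as $\sum x_n\tilde\phi_n$ with $x\in\ell^2_0$, and
\begin{equation}\label{lower}
\langle h,\cH h\rangle\ge c\,|\Omega x|_0^2 .
\end{equation}
With \eqref{ward1} and Theorem \ref{thm-spec}, this gives (a). By Theorem \ref{thm-min}, (c) follows from (b). It remains to prove (b).

Let $\ell_1,\ell_2$ be a basis of $\cR_1$, and put $\sd_kw:=w(\cdot+\ell_k)-w$ and $\sd_k^-w:=w-w(\cdot-\ell_k)$. Fix $\zeta\in C_c^\infty(\R^2)$ with $\sum_{R\in\cR_1}\zeta(\cdot+R)=1$. For $w\in L^\infty(\T_1;\R^4)$ put
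\[
w^{(1)}:=w,\qquad w^{(2)}:=\sum_{R\in\cR_1}(\zeta w)(\cdot+R),\qquad u^w_j(z):=(\Theta_{w^{(j)}(z)}u)_j(z).
\]
The linearization of $w\mapsto u^w$ at $0$ is $\Psi w:=(\psi_jw^{(j)})_j$. Let
\[
\cJ(w,f):=e(u^w+f)-e(u),\qquad\mathcal N(w,f):=\sum_k\|\sd_kw\|_{L^2}^2+\|f\|_{L^2}^2 .
\]
\begin{enumerate}
\item \emph{Expansion.} We claim that for $(w,f)$ small in $L^\infty$,
\begin{equation}\label{expand}
\cJ(w,f)=\tfrac12\langle\Psi w+f,\cH(\Psi w+f)\rangle+O\big((\|w\|_\infty+\|f\|_\infty)\,\mathcal N(w,f)\big).
\end{equation}
Call a functional a \emph{remainder} if it is a sum of integrals, each containing a product of two factors that are translates of $\sd_kw$ or of $f$. The coefficients may depend on $z$, and smoothly on values of $w$ and $f$, with summable bounds. A remainder differs from its quadratic part by an error as in \eqref{expand}. At a constant $(w,f)=(w_*,0)$, its first variation vanishes and its second variation is $O(\mathcal N)$. Since $u$ is critical, it suffices to show that $\cJ$ is a remainder. We write $\equiv$ for equality up to remainders.

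Write the monolayer integral over $\T_2$ as $\int_{\R^2}\zeta\,(\cdots)$. At each $z$, expand the integrands of $e$ to first order about the constant $w(z)$ and $f=0$. Every difference of values of $w$ telescopes into $O(1+|z|)$ translates of the $\sd_kw$. In the first-order terms, we may move the argument $w$ of the coefficient to the site of the factor, at the cost of a remainder. All sums converge, because $(1+|z|)^2$ times any derivative of $v$ is integrable. Hence
\[
\cJ\equiv\int_{\T_1}\Big(\mathsf a(z,w)+\sum_k\mathsf b_k(z,w)\cdot\sd_kw\Big)+\sum_j\int_{\T_j}\mathsf c_j(z,w^{(j)})\cdot f_j
\]
with smooth $\mathsf a,\mathsf b_k,\mathsf c_j$. For constant $w_*$ we have $\int\mathsf a(z,w_*)\,dz=\cJ(w_*,0)=0$.

On $e^{iG\cdot z}$, the operator $\sd_k^-$ is multiplication by $t_k=1-e^{-iG\cdot\ell_k}$. By \eqref{dio}, $|t_1|+|t_2|\ge c|G|^{-\tau}$ for $G\ne0$. So $\mathsf a=\sum_k\sd_k^-\mathsf a_k$ with smooth $\mathsf a_k$, where $\sd_k^-$ acts on the first variable. Summation by parts gives
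\[
\int(\sd_k^-\mathsf a_k)(z,w)\equiv-\int\partial_w\mathsf a_k(z,w)\cdot\sd_kw ,
\]
so we may assume $\mathsf a=0$. Every $(w_*,0)$ is a critical point of $\cJ$. Therefore $\mathsf c_j=0$ and $\sum_k\sd_k^-\mathsf b_k=0$. Using the bound on $t_k$ again, we obtain
\[
\mathsf b_1=\mathsf m_1(w)+\sd_2^-\beta,\qquad\mathsf b_2=\mathsf m_2(w)-\sd_1^-\beta
\]
with smooth $\beta(z,w)$. Summation by parts turns the terms with $\beta$ into $\int\beta\cdot(\sd_1\sd_2w-\sd_2\sd_1w)=0$, up to a remainder. Thus $\cJ\equiv\sum_k\int\mathsf m_k(w)\cdot\sd_kw$.

The second variation of $\cJ$ at $(w_*,0)$ is nonnegative, because $\Theta_{w_*}u$ satisfies (a). Test it with $q\cos(G\cdot z)+q'\sin(G\cdot z)$, where $G\in\cR_2^*$ is congruent to a small $\xi$ modulo $\cR_1^*$. The result is
\[
|\T_1|\sum_k(\xi\cdot\ell_k)\big(q'\cdot D\mathsf m_k(w_*)q-q\cdot D\mathsf m_k(w_*)q'\big)+O(|\xi|^2).
\]
Such $\xi$ are dense near $0$, so each $D\mathsf m_k$ is symmetric. Hence $\mathsf m_k=\nabla\mathsf n_k$ for some $\mathsf n_k$, and $\int\mathsf m_k(w)\cdot\sd_kw\equiv\int\sd_k[\mathsf n_k(w)]=0$. This proves \eqref{expand}.

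\item \emph{Coercivity.} Let $(\mathsf Ah)(z)\in\R^4$ consist of two averages. The first is that of $h_{1,\alpha}(z+R)$ over $\alpha$ and over $R\in\cR_1$ with $|R|\le L$. The second is that of $h_{2,\beta}(z+R)$ over $\beta$ and over $R\in\cR_2$ with $|z+R|\le L$. Since $\psi w$ has mean $w$, the $4\times4$ matrix $\mathsf A\psi$ tends uniformly to $1$ as $L\to\infty$. Fix a large $L$ and put $\Pi:=(\mathsf A\psi)^{-1}\mathsf A$. We claim that
\begin{equation}\label{coerc}
\mathcal N(\Pi h,h-\Psi\Pi h)\le C\langle h,\cH h\rangle .
\end{equation}
Write $h=\sum x_n\tilde\phi_n$. Let $w_0:=\sum x_nw_ne^{iG_2\cdot z}$, summed over singular $n$ with $g_n=(G_1,G_2)$. Then $\|\sd_kw_0\|\le C|\Omega x|_0$. The singular part of $h$ equals $\psi_1w_0$ in layer 1, and $\psi_2\sum x_nw_ne^{iG_1\cdot z}$ in layer 2. On the other hand,
\[
w_0^{(2)}(z)=\sum_{R\in\cR_1}\zeta(z+R)\sum x_nw_ne^{iG_1\cdot z}e^{i\xi_{g_n}\cdot(z+R)} .
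\]
Expanding the last exponential and using Parseval's identity, we find that $f_0:=h-\Psi w_0$ satisfies $\|f_0\|\le C|\Omega x|_0$. The operator $\Pi\Psi$ has finite range and fixes constants. Hence $\|\Pi h-w_0\|^2\le C\mathcal N(w_0,f_0)$, and \eqref{coerc} follows from \eqref{lower}.

\item \emph{Conclusion.} Let $\|h\|_\infty$ be small. By the contraction principle in $L^\infty$, there is $w=O(\|h\|_\infty)$ with $w=\Pi h'$, where $h':=h-(u^w-u-\Psi w)$. Put $f:=h'-\Psi w$, so that $u+h=u^w+f$. By \eqref{expand} and \eqref{coerc},
\[
e(u+h)-e(u)\ge(c-C\|h\|_\infty)\,\mathcal N(w,f).
\]
If $\mathcal N(w,f)=0$, then $f=0$ and, by ergodicity, $w$ is constant.\qedhere
\end{enumerate}
\end{proof}

\subsection{Weak coupling}

\begin{proof}[Proof of Theorem \ref{thm-weak}]
Take $u^0=0$, $\sigma_0=\min\{1/2,\rho/8\}$ and $r=r_0$. Since $DW_j(0)=0$, we have $|D\cE(0)|_{\sigma_0}\le C|\eta|$. For $\eta=0$ we have $M=1$ and $Z=0$, and Assumption \ref{ass-stab} gives $B\ge cr^2\Omega^2$, that is, $K\ge cr^2$. The matrix $K(0)$ is affine in $\eta$, with coefficients bounded by Lemma \ref{lem-factor}. So $K(0)\ge cr^2/2$ for small $|\eta|$. Now apply Propositions \ref{prop-kam} and \ref{prop-locmin}.
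\end{proof}

Incommensurability alone is not enough, even for a much weaker conclusion. This parallels the destruction of Liouville invariant circles \cite{Mat}.

\begin{proposition}
Let $\cR_1=\Z^2$ and $\cR_2=O_\theta\Z^2$, with one atom per cell and $v(z)=e^{-|z|^2}$. Let $m$ be any function with $m(\lambda)\to0$ as $\lambda\to0$. For a residual set of $\theta$, there are arbitrarily small $\lambda>0$ for which $e$ has no critical point with $\|u\|_\infty\le m(\lambda)$.
\end{proposition}

\begin{proof}
Let $u$ be a small critical point and let $G\in\cR_1^*\setminus\{0\}$. Testing the equation with $(ce^{-iO_\theta G\cdot z},0)$, where $c=O_\theta G/|G|$, gives
\[
\lambda\big(|G|\,\hat v(G)-C\|u\|_\infty\big)\le C\dist(O_\theta G,\cR_1^*),
\]
and $\hat v(G)>0$. Let $\theta_*$ be a commensurate angle, and choose $G$ with $O_{\theta_*}G\in\cR_1^*$. Given $k$, choose $\lambda<1/k$ with $Cm(\lambda)<|G|\hat v(G)$. Then, for all $\theta$ near $\theta_*$, the inequality excludes $\|u\|_\infty\le m(\lambda)$. The commensurate angles are countable and dense, so Baire's theorem completes the proof.
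\end{proof}

\section{Asymptotic analysis}\label{sec-asymp}

Let $\cR_1=\cR$ and $\cR_2=O_\theta\cR$, with the bonds of layer 2 rotated along with the lattice. Let $\eps=\theta$ and $\lambda=\eta\theta^2$, with $\eta\in\R$ fixed. The potentials may depend on $\theta$, as they do when a layer is rotated. We require that they satisfy our assumptions uniformly, and that they differ from their values at $\theta=0$ by $O(\theta)$ in the same bounds.

\subsection{Continuum model}

Let $\T:=\R^2/\cR$ and $J:=O_{\pi/2}$. A continuum state $X=(U,P)$ consists of displacements $U_j:\T\to\R^2$ and sublattice shifts $P_j:\T\to(\R^2)^{\cA_j}$ with $\langle P_j\rangle=0$. Its norm is given by $\|X\|^2=\|U\|_{H^1}^2+\|P\|_{L^2}^2$. It defines the hull function
\[
\iota_\theta X:=\big((U_1+\theta P_1)\circ O_{-\theta},\ U_2+\theta P_2\big).
\]
Using the potentials at $\theta=0$, put $\Phi:=\sum_{\alpha,\beta}\sum_{R\in\cR}v_{\alpha\beta}(\cdot+R)$ and
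\[
(\sd_0^pX_j)_b:=(ip\cdot R-JR\cdot\nabla)U_j+P_{j,\alpha'}-P_{j,\alpha},
\]
\[
\cE_0(X):=\frac12\sum_j\int_\T D^2V_j(0)[\sd_0^0X_j,\sd_0^0X_j]+\eta\int_\T\Phi(z+U_1-U_2).
\]
Minimizing over $P$ gives the usual sum of linear elasticity and stacking fault energy \cite{CLM,HWL}. Critical points thus solve a strongly elliptic semilinear system with analytic data, and are real-analytic \cite{Mor}.

At a critical point $X$, the Bloch forms, evaluated at $Y=(f,q)$, are
\[
Q_p^0(Y,Y):=\sum_j\int_\T D^2V_j(0)\big[\overline{\sd_0^pY_j},\sd_0^pY_j\big]+\eta\int_\T D^2\Phi(z+U_1-U_2)\big[\overline{f_1-f_2},f_1-f_2\big].
\]
The mode $e^{iG\cdot z}$ has wave vector $p+JG$. Let $\cB$ be the closed Voronoi cell of $J\cR^*$ at the origin. The symmetry modes are $\psi^0w:=(w+a_w\cdot\nabla U,\ a_w\cdot\nabla P)$.

\begin{definition}
$X$ is \emph{strictly Bloch stable} if $\ker Q_0^0=\{\psi^0w:w\in\C^4\}$ and, for some $\mu_0>0$,
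\[
Q^0_p(Y,Y)\ge\mu_0|p|^2\|f\|_{L^2}^2\qquad\text{for all }p\in\cB\text{ and }Y=(f,q).
\]
It is \emph{Bloch unstable} if $Q_p^0(Y,Y)<0$ for some $p\in\R^2$ and some $Y$.
\end{definition}

\begin{theorem}[Small twist angles]\label{thm-small}
Let $\eta\in\R$ and let $X$ be a critical point of $\cE_0$. There are $\theta_0,c,C>0$ such that the following hold for $0<\theta<\theta_0$.
\begin{enumerate}
\item[(i)] If $X$ is strictly Bloch stable and $\theta$ is Diophantine at scale $\theta$, then $e$ has a stable equilibrium $u$ with $\|u-\iota_\theta X\|_\infty\le C\theta$.
\item[(ii)] If $X$ is Bloch unstable and $\theta$ is incommensurate, then every hull function with $\|u-\iota_\theta X\|_\infty\le c$ has $\min\spec H_\gamma\le-c\theta^2$ for almost every $\gamma$.
\end{enumerate}
\end{theorem}

We first show that strict stability gives coercivity in the variables of Lemma \ref{lem-factor}.

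\begin{lemma}\label{lem-cont}
Let $X$ be strictly Bloch stable. Then $\partial_pQ^0_p(\psi^0w,\psi^0w')=0$ at $p=0$. For each small $r>0$ there is $\mu>0$ such that, for $Y=(f,q)$,
\begin{align}
Q_p^0(Y,Y)&\ge\mu\|Y\|^2&&\text{if }p\in\cB,\ |p|\ge r,\label{c1}\\
Q_p^0(\psi^0w+Y,\psi^0w+Y)&\ge\mu(|p|^2|w|^2+\|Y\|^2)&&\text{if }|p|\le r,\ \textstyle\int f_j=0\text{ for }j=1,2.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
For complex $w$, the function $Q^0_p(\psi^0w,\psi^0w)$ is nonnegative and vanishes at $p=0$. The first claim follows by polarization.

The long-wave limit of Assumption \ref{ass-stab} gives the G\aa rding inequality $Q^0_p(Y,Y)\ge c\|Y\|^2-C\|f\|_{L^2}^2$ on $\cB$. A convex combination with the stability inequality gives \eqref{c1}.

The kernel of $Q_0^0$ meets the subspace $\{\int f_j=0\}$ trivially. By G\aa rding's inequality and Rellich's theorem, $Q_0^0$ is coercive on that subspace, and so is $Q_p^0$ for small $p$. Also $|Q^0_p(Y,\psi^0w)|\le C|p||w|\|Y\|$. So the left side of \eqref{c2} is at least $c\|Y\|^2-C|p|^2|w|^2$. By stability it is also at least $c|p|^2|w|^2$, since the displacement part of $\psi^0w+Y$ has mean $w$. A convex combination gives \eqref{c2}.
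\end{proof}

\subsection{Passage to the atomistic model}

\begin{proof}[Proof of Theorem \ref{thm-small}]
Let $u^0:=\iota_\theta X$. By periodicity, a shift of $z$ by $s_j$ times a bond vector acts on the argument of $X_j$ as a shift by $-\theta JR+O(\theta^2)$. Hence $\sd_\theta u^0$ equals $\sd^0_0X$ up to $O(\theta)$, on a complex strip and after rotating the argument in layer 1. So $u^0$ meets the size conditions of Proposition \ref{prop-kam} on a strip of width $2\sigma_0$, with $A_0$ and $\sigma_0$ independent of $\theta$.

Let the forms $Q$ be taken at $u^0$, and let $Y_\theta\to Y$ and $Y'_\theta\to Y'$ in $C^\infty$. The same expansion and dominated convergence give
\begin{equation}\label{conv}
Q_{\theta p}(\iota_\theta Y_\theta,\iota_\theta Y'_\theta)\to Q^0_p(Y,Y')\qquad\text{in }C^2_{\rm loc}\text{ with respect to }p .
\end{equation}
In the interlayer term, each derivative in $p$ carries a factor $\theta z$. Note also that $\psi w=\iota_\theta Y_\theta$ with $Y_\theta\to\psi^0w$.

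To prove (ii), choose a smooth $Y$ with $Q^0_p(Y,Y)<0$. Replacing $u^0$ by $u$ changes $Q_{\theta p}(\iota_\theta Y,\iota_\theta Y)$ by $O(\|u-u^0\|_\infty)$. So this quantity is below a negative constant if $c$ and $\theta$ are small. The vectors $\xi_g$ are dense, so the same holds with $\theta p$ replaced by some $\xi_g$. By \eqref{covar}, $\min\spec\cH\le-c\theta^2$, and Theorem \ref{thm-spec} gives (ii).

To prove (i), fix $r\le r_0$ small enough for Lemma \ref{lem-cont} and smaller than the inradius of $\cB$. We verify the two remaining hypotheses of Proposition \ref{prop-kam}.
\begin{enumerate}
\item \emph{Residual bound.} We have $\phi_n=\iota_\theta Y$, where $Y$ is a continuum Fourier mode of bounded amplitude and frequency $G$, with $|G|=|G_n|$. Compare $D\cE(u^0)[\bar\phi_n]$ with $D\cE_0(X)[\bar Y]=0$, after substituting $z\to O_\theta z$ if $n$ lies in layer 1. The integrands differ by $e^{-iG\cdot z}$ times a function holomorphic on $|\Imag z|\le2\sigma_0$. This function is $O(\theta(1+|G|)^2)$ in the monolayer term and $O(\theta(1+|z|)^{-4})$ in the interlayer term. Shifting the contour gives $|D\cE(u^0)|_{\sigma_0}\le C\theta$.

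\item \emph{Localization.} Let $K=K(u^0)$. It is local uniformly in $\theta$, by Lemma \ref{lem-factor}. Take $\chi\in C_c^\infty$ supported in the unit ball with $\int\chi^2=1$, and put $\chi_t(n):=L^{-1}\chi((G_n-t)/L)$. The matrix $K-\int_{\R^2}\chi_tK\chi_t\,dt$ has entries
\[
\tfrac12K_{nm}\int(\chi_t(n)-\chi_t(m))^2dt ,
\]
so its norm is $O(L^{-2})$. It therefore suffices to find $\mu'>0$, independent of $L$, with the following property. For each fixed $L$, each sequence of Diophantine $\theta\to0$ and each sequence of balls of radius $L$, the restriction of $K$ to the indices with $G_n$ in the ball is at least $\mu'-o(1)$ along a subsequence. These restrictions are matrices of bounded size. After passing to a subsequence, one of the next two cases occurs.

\item \emph{Large wave vectors.} Suppose that $\min\Lambda_n\to\infty$ on the balls. Then all indices in them are regular, and the interlayer contribution to $K$ is $O(\max\Lambda_n^{-2})$. Moreover, $D^2W_j(\sd_\theta u_j^0)=D^2V_j(0)+O(\theta)$. Assumption \ref{ass-stab} gives the lower bound.

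\item \emph{Small wave vectors.} Otherwise there are $g=g(\theta)$, at bounded distance from the balls, for which $p_\theta:=\xi_g/\theta$ is bounded. Adding a fixed $(G,O_\theta G)$ to $g$ changes $p_\theta$ by $JG+o(1)$. So we may assume that $p_\theta\to p\in\cB$.

Each $\phi_n$ in the ball equals $\sT_g\iota_\theta Y_n$, where $Y_n$ is a continuum Fourier mode of bounded frequency $G$. If $n$ is acoustic, then $\Lambda_n\to\max\{1,|p+JG|\}\asymp1+|G|$. Hence, in the limit, $\|\sum x_nY_n\|^2\ge c\sum|x_n|^2$ with $c$ independent of $L$. Only acoustic modes with $G=0$ can be singular, and they are singular exactly when $|p_\theta|\le r$.

If $|p_\theta|>r$ along the sequence, then $K_{nm}=Q^0_p(Y_n,Y_m)+o(1)$ by \eqref{covar} and \eqref{conv}. The lower bound follows from \eqref{c1}.

If $|p_\theta|\le r$, replace $Y_n$ by $|p_\theta|^{-1}\psi^0w_n$ for singular $n$. If $p_\theta=0$, these indices are not in $I'$ and are omitted. By the proof of Lemma \ref{lem-factor}, an entry of $K$ with one or two singular indices is a Taylor remainder in $p$ of first or second order, divided by $|p_\theta|$ or $|p_\theta|^2$. The corresponding Taylor polynomials of $Q^0_p$ vanish, by strict stability and Lemma \ref{lem-cont}. Since \eqref{conv} holds in $C^2$, we get
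\[
K_{nm}=Q^0_{p_\theta}(Y_n,Y_m)+o(1),
\]
even if $p_\theta\to0$. The regular $Y_n$ have displacement parts of mean zero, so the lower bound follows from \eqref{c2}.
\end{enumerate}
Thus $K(u^0)\ge\mu'/2$ for small $\theta$. Propositions \ref{prop-kam} and \ref{prop-locmin} give (i).
\end{proof}

\subsection{Model evaluation}

In both models below, $\cR=\Z^2$, there is one atom per cell, and the bonds are the two unit vectors. We identify a stencil with the $2\times2$ matrix $\mathsf F$ that has its two entries as columns. Every real-analytic periodic $\Phi$ arises from an admissible $v$: multiply $\Phi$ by a Gaussian divided by its periodization. The first model shows that Theorem \ref{thm-small}(i) reaches arbitrarily large $\eta$.

\begin{example}
Let $V_j=\frac12|\mathsf F|^2$ and $\Phi(z)=\Phi_1(z_1)+\Phi_2(z_2)$. For each $\eta$ there is a solution of $\vartheta_k'=(c_k+4\eta\Phi_k(\vartheta_k))^{1/2}>0$ with $\vartheta_k(t+1)=\vartheta_k(t)+1$, for a suitable constant $c_k$. Then $U_1=-U_2=\frac12(\vartheta_k(z_k)-z_k)_{k=1,2}$ is a critical point. Put $\chi=f_1-f_2$ and $\nabla_p=\nabla+iJ^Tp$. The ground state representation gives
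\[
Q_p^0(f,f)=\frac12\int_\T|\nabla_p(f_1+f_2)|^2+\frac12\sum_k\int_\T(\vartheta_k')^2\,|\nabla_p(\chi_k/\vartheta_k')|^2 .
\]
So this critical point is strictly Bloch stable for every $\eta$.
\end{example}

One might hope that minimizers of $\cE_0$ are always Bloch stable, as minimizers of $e$ are always phonon-stable. This is false. Breaking of the moir\'e periodicity has been found numerically in other continuum models \cite{twirl}.

\begin{proposition}
For every nonconstant real-analytic $\Phi$, there are monolayer potentials satisfying our assumptions and $\eta>0$ with the following property. The global minimizer of $\cE_0$ is unique and nondegenerate up to the symmetries, and it is Bloch unstable. Consequently, for small incommensurate $\theta$, no hull function near it is phonon-stable.
\end{proposition}

\begin{proof}
Let $t=(1+\sqrt5)/2$, and let $n_1,n_2$ be unit vectors parallel to $(t,1)$ and $(-1,t)$. For small $\delta>0$ put $\eta:=\delta^{3/4}$ and
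\[
V_j(\mathsf F):=\tfrac12\big((n_1\cdot\mathsf Fn_1)^2+(n_2\cdot\mathsf Fn_2)^2+\delta|\operatorname{sym}\mathsf F|^2\big).
\]
Since $|\operatorname{sym}(c\otimes k)|^2\ge\frac12|c|^2|k|^2$ for complex $c,k$, Assumption \ref{ass-stab} holds. For real $k$,
\[
D^2V_j[\bar c\otimes k,c\otimes k]\ge\sum_{m=1}^2|n_m\cdot c|^2\big((n_m\cdot k)^2+\tfrac\delta2|k|^2\big)\ge\sqrt{2\delta}\,|n_1\cdot k|\,|n_2\cdot k|\,|c|^2 .
\]
For $k=2\pi(k_1,k_2)\in J\cR^*\setminus\{0\}$, the product $(n_1\cdot k)(n_2\cdot k)$ is a fixed multiple of the nonzero integer $k_2^2+k_1k_2-k_1^2$. So the elastic energy is at least $c\sqrt\delta\,\|U\|_{L^2}^2$ on functions of mean zero.

By symmetry we may restrict $\cE_0$ to such functions. There it is uniformly convex, because $\eta\ll\sqrt\delta$. Its minimizer is thus unique and nondegenerate. Comparison with $U=0$ gives $\|U\|_{L^2}\le C\eta/\sqrt\delta=C\delta^{1/4}$.

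Choose $G\in\cR^*\setminus\{0\}$ with $\int_\T\Phi e^{iG\cdot z}\ne0$, and put $p:=-(JG\cdot n_2)n_2$. Then $p\cdot n_1=0$ and $(p+JG)\cdot n_2=0$. Test $Q_p^0$ with $f_1=n_1+\beta n_2e^{iG\cdot z}$ and $f_2=0$, where $|\beta|=1$. The elastic term is $O(\delta)$. Since $D^2\Phi$ has mean zero,
\[
Q_p^0(f,f)=-2\eta\,(G\cdot n_1)(G\cdot n_2)\operatorname{Re}\Big(\beta\int_\T\Phi e^{iG\cdot z}\Big)+O(\eta\delta^{1/4})+O(\delta).
\]
This is negative for a suitable $\beta$ and small $\delta$. The last assertion follows from Theorem \ref{thm-small}(ii).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALD} S.~Aubry and P.~Y. Le Daeron, The discrete Frenkel--Kontorova model and its extensions I, \emph{Physica D} 8 (1983), 381--422.
\bibitem{AS} J.~Avron and B.~Simon, Almost periodic Schr\"odinger operators II, \emph{Duke Math. J.} 50 (1983), 369--391.
\bibitem{CCL} E.~Canc\`es, P.~Cazeaux and M.~Luskin, Generalized Kubo formulas for the transport properties of incommensurate 2D atomic heterostructures, \emph{J. Math. Phys.} 58 (2017), 063502.
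\bibitem{CLM} P.~Cazeaux, M.~Luskin and D.~Massatt, Energy minimization of two dimensional incommensurate heterostructures, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1289--1325.
\bibitem{CLT} P.~Cazeaux, M.~Luskin and E.~B. Tadmor, Analysis of rippling in incommensurate one-dimensional coupled chains, \emph{Multiscale Model. Simul.} 15 (2017), 56--73.
\bibitem{CT} J.-M. Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.
\bibitem{dlL} R.~de la Llave, KAM theory for equilibrium states in 1-D statistical mechanics models, \emph{Ann. Henri Poincar\'e} 9 (2008), 835--880.
\bibitem{HY} X.~He and Z.~You, KAM theory for quasi-periodic equilibrium of generalized Frenkel--Kontorova model in $\Z^d$, arXiv:2611.08885.
\bibitem{HWL1} M.~Hott, A.~B. Watson and M.~Luskin, From incommensurate bilayer heterostructures to Allen--Cahn: an exact thermodynamic limit, arXiv:2305.18186.
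\bibitem{HWL} M.~Hott, A.~B. Watson and M.~Luskin, Mathematical foundations of phonons in incommensurate materials, arXiv:2409.06151.
\bibitem{KLW} T.~Kong, M.~Luskin and A.~B. Watson, Continuum limit for strained and relaxed twisted bilayer graphene, arXiv:2612.15626.
\bibitem{Koz} S.~M. Kozlov, Reducibility of quasiperiodic differential operators and averaging, \emph{Trudy Moskov. Mat. Obshch.} 46 (1983), 99--123.
\bibitem{LHCW} H.~Lan, M.~Hott, J.~Calder and A.~B. Watson, Continuum limit of a one-dimensional atomistic model for moir\'e relaxation, arXiv:2609.37943.
\bibitem{LSZ} Y.~Li, Y.~Song and A.~Zhou, Spectral analysis of the Schr\"odinger operator for the incommensurate system, arXiv:2602.08308.
\bibitem{Mat} J.~N. Mather, Destruction of invariant circles, \emph{Ergodic Theory Dynam. Systems} 8* (1988), 199--214.
\bibitem{Mor} C.~B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, \emph{Amer. J. Math.} 80 (1958), 198--218.
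\bibitem{Mos} J.~Moser, A stability theorem for minimal foliations on a torus, \emph{Ergodic Theory Dynam. Systems} 8* (1988), 251--281.
\bibitem{SZ} D.~Salamon and E.~Zehnder, KAM theory in configuration space, \emph{Comment. Math. Helv.} 64 (1989), 84--132.
\bibitem{twirl} \emph{Spontaneous twirls and structural frustration in moir\'e materials}, arXiv:2509.10907.
\end{thebibliography}

\end{document}
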